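\documentclass[10pt,a4paper]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mode}{\mathbin{\,\mathrm{mod}^*}}
\newcommand{\F}{\mathcal{F}}

\title{A lower bound for the large sieve by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $V(\varphi,Q)=\sum_{Q<q\le 2Q}\sum_{a\mode q}|S(\varphi,a/q)|^2$,
  where $S(\varphi,\cdot)$ is an exponential sum of length $N$. By means
  of a spectral decomposition, O.~Ramar\'e proved that
  $V(\varphi,Q)\ge Q^2e^{-cN/Q}\sum_n|\varphi_n|^2$ when
  $cN/\sqrt{\log N}\le Q\le 20N$. We give a short proof that needs only
  Farey neighbours, Lagrange interpolation and Parseval's identity. Its
  constants are explicit, and it works down to $Q=10\sqrt N$. We also
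  show that the exponential decay in $N/Q$ cannot be avoided, which
  answers a question of Ramar\'e in the negative.
\end{abstract}

\section{Introduction and results}

\subsubsection*{Main result}

Given complex numbers $(\varphi_n)_{1\le n\le N}$ and a real number
$Q\ge1$, put $S(\varphi,\alpha)=\sum_{n\le N}\varphi_ne(n\alpha)$ and
\begin{equation*}
  V(\varphi,Q)=\sum_{Q<q\le 2Q}\ \sum_{a\mode q}|S(\varphi,a/q)|^2 .
\end{equation*}
The large sieve bounds this form from above in terms of
$\|\varphi\|_2^2=\sum_n|\varphi_n|^2$. We prove the following bound in
the other direction.

\begin{thm}\label{main}
  For every $N\ge1$, every $Q\ge10\sqrt N$ and every $\varphi$, we have
  \begin{equation*}
    V(\varphi,Q)\ge\frac{Q^2}{60}\,e^{-1000N/Q}\,\|\varphi\|_2^2 .
  \end{equation*}
\end{thm}

This contains the theorem of O.~Ramar\'e \cite[Theorem 1.1]{Ramare},
with a numerical value for its constant.

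\begin{cor}[Ramar\'e's theorem]\label{ramare}
  Let $c=1100$. For $N\ge2$ and $Q\in[cN/\sqrt{\log N},20N]$, we have
  $V(\varphi,Q)\ge Q^2e^{-cN/Q}\|\varphi\|_2^2$.
\end{cor}

Indeed, in that range $Q\ge10\sqrt N$ and $e^{-100N/Q}\le e^{-5}<1/60$.

There are three steps in the proof of Theorem~\ref{main}.
\begin{itemize}
\item Within distance $3/Q$ of any real number $t$, we find at least $Q$
  of the fractions $a/q$.
\item We recover $S(\varphi,t)$ from its values at $k$ well-spaced
  fractions among these. This costs a factor exponential in $k$ and
  leaves a remainder involving the $k$-th derivative.
\item We take the mean square in $t$. Once $k$ is a large enough multiple
  of $N/Q$, Parseval's identity shows that the remainder can be absorbed.
\end{itemize}

\subsubsection*{The limits of a lower bound}

Only the numerical constants in Theorem~\ref{main} can be improved.
Concerning the range, when $Q\le\sqrt{N/2}$ there are fewer than
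$2Q^2\le N$ fractions in the sum, so that $V(\varphi,Q)=0$ for some
$\varphi\ne0$. Concerning the size, a sequence with a single non-zero
term has $V(\varphi,Q)\le 2Q^2\|\varphi\|_2^2$, which settles the case
$Q>N/4$. The next result covers the other case.

\begin{thm}\label{sharp}
  When $1\le Q\le N/4$, there is a sequence $\varphi\ne0$ such that
  \begin{equation*}
    V(\varphi,Q)\le 90\,Q^2e^{-N/(4Q)}\|\varphi\|_2^2 .
  \end{equation*}
\end{thm}

\subsubsection*{First step: fractions in short intervals}

Let $\F$ be the set of all rational numbers whose denominator, in lowest
terms, belongs to $(Q,2Q]$. It has period~$1$, and two distinct points of
$\F$ are at least $1/(4Q^2)$ apart. We need only one further fact about
it.

\begin{lem}\label{farey}
  Let $Q$ be a positive integer. Every closed interval of length $6/Q$
  contains at least $Q$ points of $\F$.
\end{lem}

\subsubsection*{Second step: interpolation}

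\begin{lem}\label{interp}
  Let $\rho,A>0$, let $k\ge1$ be an integer, and let $f$ be a
  complex-valued $C^k$-function on $I=[t-\rho,t+\rho]$. If the points
  $x_1<\dots<x_k$ of $I$ are at least $\rho/(Ak)$ apart, then
  \begin{equation*}
    |f(t)|\le(2eA)^{k-1}\max_{j\le k}|f(x_j)|
    +\frac{\rho^k}{k!}\max_I|f^{(k)}| .
  \end{equation*}
\end{lem}

\subsubsection*{Third step: taking the mean square}

The two lemmas combine into the pointwise inequality~\eqref{pointwise},
which bounds $|S(\varphi,t)|$ by the part of $V(\varphi,Q)$ coming from
fractions close to $t$, together with high derivatives at $t$.
Theorem~\ref{main} follows on taking $L^2$-norms.

\subsubsection*{An arithmetical consequence}

It is asked in \cite[Section 1]{Ramare} whether
$V(\varphi,Q)\gg N\|\varphi\|_2^2$ holds for $Q\ge N^{1/2+\varepsilon}$.
The answer is negative for every $\varepsilon<1/2$, since the transition
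takes place at $Q\asymp N/\log N$.

\begin{cor}\label{threshold}
  Let $N$ be large enough. If $Q\ge2000N/\log N$, then
  $V(\varphi,Q)\ge N\|\varphi\|_2^2$ for every $\varphi$. If
  $1\le Q\le N/(8\log N)$, then
  $V(\varphi,Q)\le2(\log N)^{-2}\|\varphi\|_2^2$ for some $\varphi\ne0$.
\end{cor}

\subsection*{Notation}

We write $e(\alpha)=\exp(2i\pi\alpha)$, and $a\mode q$ means that $a$
runs through the reduced classes modulo~$q$. The length $N$ is an
integer. We shorten $S(\varphi,\alpha)$ to $S(\alpha)$, and $|J|$ is the
length of an interval $J$. We twice use the inequality
\begin{equation}\label{fact}
  k^k/k!\le e^{k-1}\qquad(k\ge1),
\end{equation}
which follows by induction from $(1+1/k)^k\le e$.

\section{Related works}

\subsubsection*{The spectral approach}

The only earlier proof of Corollary~\ref{ramare} known to us is the one
in \cite{Ramare}. (We refer throughout to the arXiv text, and have not
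seen the revised version that it announces.) That proof transforms a
smoothed form of $V$ by the $\delta$-symbol method, using a maximal large
sieve inequality and the zero-free region of $\zeta$. It then
diagonalizes a family of integral operators and bounds their eigenvalues
through F.~Nazarov's uncertainty principle. None of this is used here.
The resulting decomposition \cite[Theorem 1.6]{Ramare} describes more
than the least eigenvalue of the form, and we do not reprove it.

\subsubsection*{Comparison with an integral}

Comparing $\sum|S(a/q)|^2$ with $\int_0^1|S|^2$, and treating the error
by Parseval's identity for $S'$, is the idea of P.~X.~Gallagher
\cite{Gallagher}. J.-C.~Schlage-Puchta \cite{SP} adapted it to obtain
lower bounds for sums whose mass is not concentrated on a small set.
Ramar\'e notes in \cite[Section 2]{Ramare} that the same idea, together
with the discrepancy estimate of H.~Niederreiter \cite{Niederreiter},
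handles every $\varphi$ when $N/Q$ is small. This corresponds to $k=1$
below.

\subsubsection*{Thick sets}

Theorem~\ref{main} is a discrete relative of the theorem of
V.~N.~Logvinenko \& Ju.~F.~Sereda \cite{LS}, by which a band-limited
function is controlled by its restriction to any set that fills a fixed
proportion of every interval of a given length. Ramar\'e records a remark
of P.~Jaming that this theorem could replace Nazarov's in the last step
of \cite{Ramare}.

The closest argument to ours is O.~Kovrijkine's proof of
\cite[Theorem $2'$]{Kovrijkine}, to which we owe the general scheme:
approximate locally by polynomials, apply an inequality of Remez type,
and absorb the remainder by Bernstein's inequality. Lemma~\ref{interp} is
the classical interpolation argument for a weak Remez inequality, with
the remainder kept. What we add is that Lemma~\ref{farey} allows this
scheme to be run directly on the fractions $a/q$. Testing such
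inequalities on a high power of a kernel, as we do for
Theorem~\ref{sharp}, is also a known device; see \cite{Kovrijkine} and
A.~Moitra \cite[Section 3]{Moitra}.

\section{Farey ingredients. Proof of Lemma~\ref{farey}}

The fractions of denominator at most $Q$ cut the real line into
intervals. Let $J$ be one of them. Write its endpoints in lowest terms as
$a/b$ and $a'/b'$, named so that $b\le b'\le Q$. The basic properties of
Farey neighbours \cite[Theorems 28 and 30]{HW} are
\begin{equation*}
  |a'b-ab'|=1,\qquad b+b'>Q .
\end{equation*}
They give $b'>Q/2$ and $|J|=1/(bb')\le1/(b+b'-1)\le1/Q$. Consider the
fractions
\begin{equation*}
  \frac{ua+a'}{ub+b'}\qquad(u\in\mathbb Z,\ 1\le u\le Q/b).
\end{equation*}
They lie strictly between $a/b$ and $a'/b'$. They are in lowest terms,
since $(ua+a')b-(ub+b')a=\pm1$, and their denominators are distinct and
belong to $(Q,2Q]$. Hence the number of points of $\F$ interior to $J$ is
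at least
\begin{equation*}
  \Bigl\lfloor\frac Qb\Bigr\rfloor\ge\frac Q{2b}\ge\frac{Q^2}{4bb'}
  =\frac{Q^2}{4}|J| .
\end{equation*}
As $|J|\le1/Q$, the intervals $J$ contained in a given closed interval of
length $6/Q$ have total length at least $4/Q$. Summing over them proves
the lemma.\qed

\section{An interpolation inequality. Proof of Lemma~\ref{interp}}

Choose $\omega$ of modulus $1$ such that $\omega f(t)=|f(t)|$. On
replacing $f$ by $\Re(\omega f)$, we may assume that $f$ is real-valued.
Lagrange's formula with remainder \cite[Theorem 3.1.1]{Davis} then says
that, for some $\xi\in I$,
\begin{equation*}
  f(t)=\sum_{j=1}^kf(x_j)\prod_{i\ne j}\frac{t-x_i}{x_j-x_i}
  +\frac{f^{(k)}(\xi)}{k!}\prod_{i=1}^k(t-x_i).
\end{equation*}
We have $|t-x_i|\le\rho$, which takes care of the last term. Since
$|x_j-x_i|\ge|j-i|\rho/(Ak)$, we also have, by \eqref{fact},
\begin{equation*}
  \sum_{j=1}^k\prod_{i\ne j}\Bigl|\frac{t-x_i}{x_j-x_i}\Bigr|
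  \le\sum_{j=1}^k\frac{(Ak)^{k-1}}{(j-1)!\,(k-j)!}
  =\frac{(2Ak)^{k-1}}{(k-1)!}\le(2eA)^{k-1}.
\end{equation*}
The lemma follows.\qed

\section{From local to global. Proof of Theorem~\ref{main}}

Assume first that $Q$ is an integer and that $Q\ge9\sqrt N$. Set
\begin{equation*}
  \rho=\frac3Q,\qquad k=\Bigl\lceil\frac{24\pi N}{Q}\Bigr\rceil,\qquad
  m=\Bigl\lfloor\frac Qk\Bigr\rfloor,\qquad
  E(t)=\sum_{\substack{x\in\F\\ |x-t|\le\rho}}|S(x)|^2 .
\end{equation*}
Since $24\pi<81$, we have $k\le Q$, and therefore $m\ge Q/(2k)$.

\subsection*{The local inequality}

Fix a real number $t$. By Lemma~\ref{farey}, the interval
$I=[t-\rho,t+\rho]$ contains points $y_1<\dots<y_{km}$ of $\F$. Sort them
into $m$ families of $k$ points according to their index modulo~$m$. Two
points of the same family are at a distance of at least
\begin{equation*}
  \frac m{4Q^2}\ge\frac1{8kQ}=\frac\rho{24k}.
\end{equation*}
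One of the families contributes at most $E(t)/m$ to $E(t)$. We apply
Lemma~\ref{interp} to this family, with $f=S$ and $A=24$, and bound
$\max_I|S^{(k)}|$ by expanding the entire function $S^{(k)}$ in its
Taylor series at $t$. We obtain, for every $t$,
\begin{equation}\label{pointwise}
  \boxed{\ |S(t)|\le(48e)^{k-1}\sqrt{\frac{E(t)}m}
  +\sum_{\nu\ge0}\frac{\rho^{k+\nu}}{k!\,\nu!}\,|S^{(k+\nu)}(t)| .\ }
\end{equation}

\subsection*{The mean square}

We take norms in $L^2([0,1])$. The left-hand side of \eqref{pointwise}
has norm $\|\varphi\|_2$, and periodicity gives
$\int_0^1E(t)\,dt=2\rho\,V(\varphi,Q)$. By Parseval's identity, $S^{(j)}$
has norm at most $(2\pi N)^j\|\varphi\|_2$. As $2\pi N\rho\le k/4$, the
series in \eqref{pointwise} has norm at most
\begin{equation*}
  \frac{(k/4)^k}{k!}\,e^{k/4}\,\|\varphi\|_2
  \le\frac1e\Bigl(\frac{e^{5/4}}4\Bigr)^k\|\varphi\|_2
  \le\frac12\|\varphi\|_2,
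\end{equation*}
by \eqref{fact} and $e^{5/4}<4$. We move this term to the left-hand side
and square:
\begin{equation*}
  \frac14\|\varphi\|_2^2\le(48e)^{2k-2}\,\frac{2\rho}m\,V(\varphi,Q)
  \le\frac{12k\,(48e)^{2k-2}}{Q^2}\,V(\varphi,Q).
\end{equation*}
Now $k\le e^{k-1}$ and $48e<e^5$, so that
$k(48e)^{2k-2}\le e^{11(k-1)}$. Since $k-1<81N/Q$, we conclude that
\begin{equation}\label{integer}
  V(\varphi,Q)\ge\frac{Q^2}{48}\,e^{-900N/Q}\|\varphi\|_2^2 .
\end{equation}

Finally, let $Q\ge10\sqrt N$ be real, and put $Q_0=\lfloor Q\rfloor$.
Then $Q_0\ge\frac9{10}Q\ge9\sqrt N$. Every integer of $(Q_0,2Q_0]$ lies
in $(Q,2Q]$, whence $V(\varphi,Q)\ge V(\varphi,Q_0)$. The theorem follows
from \eqref{integer} applied to $Q_0$, because $0.81/48>1/60$.\qed

\section{Proofs of Theorem~\ref{sharp} and Corollary~\ref{threshold}}

\subsection{Proof of Theorem~\ref{sharp}}

The interval $(-\frac1{2Q},\frac1{2Q})$ contains no point of $\F$, and we
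concentrate $S$ there. Put $L=\lfloor4Q\rfloor\ge3Q$ and
$r=\lfloor N/(4Q)\rfloor\ge1$. Since $rL\le N$, we may define $\varphi$
by
\begin{equation*}
  S(\varphi,\alpha)=\Bigl(\sum_{1\le n\le L}e(n\alpha)\Bigr)^r .
\end{equation*}
Cauchy's inequality gives $N\|\varphi\|_2^2\ge|S(0)|^2\ge(3Q)^{2r}$.

Let $Q<q\le2Q$. As $q\ge2$, each reduced class modulo $q$ has a
representative $a$ with $1\le|a|\le q/2$, and
\begin{equation*}
  |S(a/q)|\le|\sin(\pi a/q)|^{-r}\le\Bigl(\frac q{2|a|}\Bigr)^r
  \le\frac{Q^r}{|a|}.
\end{equation*}
There are at most $2Q$ moduli $q$, and $\sum_{a\ne0}a^{-2}<4$. Hence
\begin{equation*}
  V(\varphi,Q)\le8Q^{2r+1}\le8NQ\,9^{-r}\|\varphi\|_2^2
  \le32Q^2\,3^{-r}\|\varphi\|_2^2,
\end{equation*}
where we used $N\le4Q(r+1)\le4Q\cdot3^r$. It remains to note that
$3^{-r}\le e^{1-N/(4Q)}$ and $32e<90$.\qed

\subsection{Proof of Corollary~\ref{threshold}}

When $Q\ge2000N/\log N$, the coefficient in Theorem~\ref{main} is at
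least $Q^2/(60\sqrt N)$, which exceeds $N$. When $Q\le N/(8\log N)$, the
coefficient in Theorem~\ref{sharp} is at most
$90Q^2/N^2\le2(\log N)^{-2}$.\qed

\end{document}
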